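\documentclass{article}

\usepackage{amssymb,amsmath,fullpage}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\BSP}{\mbox{\sf BSP}}
\newcommand{\LDP}[1]{\mbox{\sf LDP$(#1)$}}
\newcommand{\CTP}{\mbox{\sf 3CTP}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calJ}{{\cal J}}
\newenvironment{myproof}{{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Prescribing the Block Sizes of a Linear Space is \NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear space, or pairwise balanced design, is a family of blocks on a finite
set of points in which every two points lie in exactly one block. Which lists of
numbers are the block sizes of a linear space? Erd\H{o}s asked in 1981 for
necessary and sufficient conditions. A closely related question asks for the
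degree sequences of linear hypergraphs, in which two edges share at most one
vertex. These sequences are well understood for graphs, and the known hardness
results concern hypergraphs that need not be linear. We prove that recognizing
the block sizes of linear spaces is \NP-complete, so they have no good
characterization unless $\NP=\coNP$. The same reduction shows that recognizing
the degree sequences of linear $k$-uniform hypergraphs is \NP-complete for every
fixed $k\ge 236$.
\end{abstract}


\section{Introduction}

Many existence problems in combinatorics ask for a 0-1 matrix with given line
sums. When nothing else is required, the theorem of Gale and Ryser
\cite{Gale,Ryser} gives a complete answer. In design theory, finite geometry and
coding theory one usually needs more: no two rows may have ones in the same two
columns. This paper shows that this single restriction makes the problem
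intractable.

A \emph{hypergraph} is a finite list of subsets, called \emph{edges}, of a set of
vertices. The \emph{degree} of a vertex is the number of edges containing it. A
hypergraph is \emph{$k$-uniform} if all its edges have $k$ vertices. A pair of
distinct vertices is \emph{covered} if it lies in some edge, and the hypergraph
is \emph{linear} if no pair lies in two edges. Equivalently, the incidence matrix
has no $2\times2$ submatrix of ones. This condition is symmetric, so exchanging
the roles of vertices and edges preserves linearity.

A \emph{linear space} is a linear hypergraph in which every pair is covered and
every edge has at least two vertices. Its vertices and edges are traditionally
called \emph{points} and \emph{blocks}. The block sizes $d_1,\dots,d_b$ of a
linear space on $m$ points satisfy $\sum_i\binom{d_i}{2}=\binom m2$, but this is
not sufficient. For example, the list $(4,4,3,3,3)$ satisfies the equation for
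$m=7$. However, two blocks of size $4$ on seven points must meet in one point and
contain all the points. The pairs that they leave uncovered form a bipartite
graph, which has no room for a block of size $3$.

We study the following two problems. All numbers are written in unary.

\begin{description}
\item[Block Size Problem (\BSP):] Given $m$ and $d_1,\dots,d_b\ge2$, decide
whether some linear space on $m$ points has exactly $b$ blocks, of sizes
$d_1,\dots,d_b$.

\item[Linear Degree Problem (\LDP{k}):] Here $k$ is fixed. Given
$d_1,\dots,d_b$, decide whether some linear $k$-uniform hypergraph on $b$
vertices has these degrees.
\end{description}

The first problem goes back to Erd\H{o}s \cite{Erdos}, who asked for necessary
and sufficient conditions on the block sizes, and also for the number of lists
that occur. Alon \cite{Alon} answered the counting question. Wilson's theory
\cite{Wilson} describes which large $m$ admit a linear space with block sizes
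from a fixed finite set. At the other extreme, particular instances of \BSP{} ask
for projective planes of a given order. Decomposing a given graph into cliques
and embedding a given partial triple system are \NP-complete
\cite{Holyer,Colbourn}. Those reductions encode their input in the given
structure, whereas an instance of \BSP{} is only a list of numbers.

For the second problem, the case $k=2$ is solved by the theorem of Erd\H{o}s and
Gallai \cite{EG}. Conditions of a similar kind were given in \cite{BBD} for linear
hypergraphs whose edges are prescribed neither in size nor in number. For $k=3$,
necessary conditions appear in \cite{KKKL}. If linearity is dropped, the problem
is \NP-complete for $k=3$. This was proved by Deza, Levin, Meesum and Onn
\cite{DLMO}, answering a question from \cite{CKS}; see \cite{BM} for recent work
on that version. Their reduction forces all triples of positive weight to be
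edges, so the resulting hypergraphs are far from linear. To our knowledge, no
hardness result was known for \BSP, or for \LDP{k} with any fixed $k$. We prove
the following.

\begin{theorem}\label{thm:main}
{\rm (a)} Problem \BSP{} is \NP-complete.
{\rm (b)} Problem \LDP{k} is \NP-complete for every fixed $k\ge236$.
\end{theorem}

Part (a) answers Erd\H{o}s's question in the negative, in the usual sense of
complexity theory. Unless $\NP=\coNP$, there is no system of necessary and
sufficient conditions whose violations have short certificates, as the
Gale--Ryser conditions do. Part (b) implies that it is \NP-complete to decide
whether a bipartite graph with prescribed degrees can be free of $4$-cycles, even
if all degrees on one side equal the same constant. We have not tried to optimize
the number $236$. The cases $3\le k\le235$, including partial Steiner triple
systems, remain open.

The plan of the proof is taken from the work of Chrobak, D\"urr, Gu\'{\i}\~nez,
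Lozano and Thang on tile packings \cite{CDGLT}. They reduce from 3-color
tomography by fixing a few local patterns and choosing the projections so that a
counting inequality is tight. Tightness rules out all other patterns, and linear
algebra then recovers from the projections how often each pattern occurs in each
row. In their setting the patterns are restricted by the shape of the tile. Here
there is no geometry, and our main task is to impose a list of patterns by
degrees alone. We do this with a weighted form of the variance method of design
theory \cite{Stinson}. The idea of confining edges to a level set of a weight
function also appears in \cite{DLMO}.

Section~\ref{sec:tools} collects the tools. In Section~\ref{sec:scheme} we reduce
Theorem~\ref{thm:main} to the construction of a weighted instance that meets two
requirements. That instance is built in Section~\ref{sec:core}.


\section{Main Tools}\label{sec:tools}

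We need two counting arguments, each of which turns an equality into structure,
and three known partition theorems.

\paragraph{Ryser's theorem.}
The following is the classical case in which a 0-1 matrix is determined by its
line sums \cite{Ryser}. We include the short proof.

\begin{lemma}\label{lem:ryser}
Let $\Gamma_0$ be a bipartite graph with sides $A$ and $B$, in which the
neighborhoods of the vertices of $A$ are totally ordered by inclusion. If a
bipartite graph $\Gamma$ with the same sides gives every vertex the same degree as
$\Gamma_0$, then $\Gamma=\Gamma_0$.
\end{lemma}

\begin{myproof}
Fix $\alpha\in A$, and let $I$ be its neighborhood in $\Gamma_0$. Since the
neighborhoods are nested,
$\sum_{u\in I}\deg u=\sum_{\beta\in A}\min(|I|,\deg\beta)$. In $\Gamma$, each
$\beta$ has at most $\min(|I|,\deg\beta)$ neighbors in $I$, so it has exactly that
many. In particular, the neighborhood of $\alpha$ in $\Gamma$ is $I$.
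\end{myproof}

\paragraph{Counting with weights.}
Suppose that each vertex $v$ has a positive integer \emph{weight} $w(v)$. The
weight $w(e)$ of a set $e$ is the sum of the weights of its elements, and $W$
denotes the weight of the whole vertex set.

\begin{lemma}\label{lem:weights}
Let $c$, $m$, $s$ and $d_v$, $t(v)$, for all vertices $v$, be nonnegative integers
such that
\begin{align}
 (c-w(v))\,d_v &= W-w(v)+t(v) \quad\text{for every } v, \label{eq:local}\\
 \sum_v w(v)t(v) &= (c-1)s, \qquad\quad \sum_v w(v)d_v = cm-s. \label{eq:global}
\end{align}
Then, in every linear hypergraph with $m$ edges and degrees $d_v$, each edge has
weight $c$ or $c-1$, and each vertex $v$ lies in exactly $t(v)$ edges of weight
$c-1$.
\end{lemma}

\begin{myproof}
We have $\sum_e w(e)=cm-s$. Since no pair lies in two edges,
\[
 \sum_e w(e)^2\;\le\;\sum_v w(v)^2d_v+\sum_v w(v)\bigl(W-w(v)\bigr),
\]
with equality if and only if all pairs are covered. By (\ref{eq:local}) and
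(\ref{eq:global}), the right-hand side equals
$c\sum_v w(v)d_v-\sum_v w(v)t(v)=c^2m-(2c-1)s$. Therefore
\[
 \sum_e \bigl(w(e)-c\bigr)\bigl(w(e)-c+1\bigr)
 \;\le\; c^2m-(2c-1)s-(2c-1)(cm-s)+c(c-1)m\;=\;0 .
\]
Each term on the left is a product of two consecutive integers, so it is
nonnegative. Hence all terms vanish, and all pairs are covered.

Now suppose that $v$ lies in $t'$ edges of weight $c-1$. The edges through $v$
partition the other vertices, so $W-w(v)=(c-w(v))d_v-t'$. By (\ref{eq:local}),
$t'=t(v)$.
\end{myproof}

\paragraph{Partition theorems.}
We use the following facts only to construct solutions of yes-instances.

\begin{description}
\item{(p1)} A graph with $p\ell$ vertices and maximum degree less than $\ell$ can
be partitioned into $\ell$ independent sets of $p$ vertices each. This is the
theorem of Hajnal and Szemer\'edi \cite{HS}.

\item{(p2)} For every $c\ge3$ there are $\varepsilon>0$ and $n_0$ with the
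following property. Let $G$ be a graph on $n\ge n_0$ vertices with minimum degree
at least $(1-\varepsilon)n$. If all degrees of $G$ are divisible by $c-1$ and its
number of edges is divisible by $\binom c2$, then its edge set can be partitioned
into copies of $K_c$. This was stated by Gustavsson \cite{Gustavsson}; for a proof
see Barber, K\"uhn, Lo and Osthus \cite{BKLO}.

\item{(p3)} A bipartite graph with $\ell$ vertices on each side and minimum degree
at least $\ell/2$ has a perfect matching. This follows from Hall's theorem.
\end{description}


\section{General Proof Structure}\label{sec:scheme}

Both problems belong to \NP, with the incidence matrix as a certificate. For
hardness we fix the constants
\[
 c=236 \qquad\text{and}\qquad D=c!\,,
\]
and reduce from the following problem, which D\"urr, Gu\'{\i}\~nez and Matamala
proved \NP-hard \cite{DGM}.

\begin{description}
\item[3-Color Tomography Problem (\CTP):] We are given a set $I$ of rows, a set
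$J$ of columns, and a count for each row or column and each color
$\gamma\in\{1,2,3\}$. The question is whether the cells of $I\times J$ can be
colored so that every row and every column has the prescribed number of cells of
each color.
\end{description}

It is convenient to treat rows and columns alike. A \emph{coloring instance}
consists of a set $V=\{v_1,\dots,v_n\}$ and nonnegative integers $r_\gamma(v)$
with $r_1(v)+r_2(v)+r_3(v)=n-1$ for all $v\in V$. A solution colors the pairs of
$V$ so that each $v$ lies in $r_\gamma(v)$ pairs of color $\gamma$. We write
$e_\gamma=\frac12\sum_v r_\gamma(v)$ for the required number of pairs of color
$\gamma$. The passage to this form is standard (compare \cite{DGM}), but we also
need some divisibility.

\begin{lemma}\label{lem:normal}
It is \NP-hard to decide whether a coloring instance has a solution, even if
$n,e_1,e_2,e_3$ are multiples of $D$, $n\ge64D$, and $e_\gamma\ge4Dn$ for each
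$\gamma$.
\end{lemma}

\begin{myproof}
Take an instance of \CTP. We may assume that the counts of each row sum to $|J|$,
that those of each column sum to $|I|$, and that each color has the same total
over the rows as over the columns. Let $V=I\cup J$. Let $r_\gamma(v)$ be the given
count, increased by $|I|-1$ if $\gamma=1$ and $v\in I$, and by $|J|-1$ if
$\gamma=3$ and $v\in J$. The numbers $e_\gamma$ are then integers.

In any solution, the number of pairs of color $1$ inside $I$ minus the number
inside $J$ equals
\[
 \tfrac12\Bigl(\sum_{v\in I}r_1(v)-\sum_{v\in J}r_1(v)\Bigr)=\binom{|I|}{2}.
\]
So all pairs inside $I$ have color $1$. Likewise, all pairs inside $J$ have color
$3$. Thus the two instances are equivalent.

Next we pad. If there are currently $p$ vertices, then to \emph{add a vertex of
color $\gamma$} means to raise $r_\gamma$ by one at every old vertex, and to create
a new vertex with $r_\gamma=p$ and the other two counts zero. This preserves
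solvability and increases $e_\gamma$ by $p$.

First add vertices of color $3$ until $p\ge16D$ and $2D$ divides $p$. From then on
we add vertices in rounds of $2D$. A round of a single color adds $2Dp+D(2D-1)$
pairs of that color, which is a multiple of $D$. A round whose second vertex has
color $1$, and whose other vertices have color $3$, increases $e_1$ by $1$ modulo
$D$ and does not change $e_2$. The same can be done with colors $1$ and $2$
exchanged. After fewer than $2D$ such rounds, $D$ divides $e_1$ and $e_2$. It then
also divides $e_3=\binom p2-e_1-e_2$.

Finally, with $p$ denoting the number of vertices at this point, add $p$ vertices
of each color in single-color rounds. Now $n=4p\ge64D$ and
$e_\gamma\ge p^2\ge4Dn$.
\end{myproof}

From now on, $\calI$ is a coloring instance as in Lemma~\ref{lem:normal}. We first
translate $\calI$ into a problem in which the weight of the edges is prescribed.
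A \emph{core} is a finite nonempty set $U$ with a weight $w(u)$ and a nonnegative
integer $t(u)$ for each $u\in U$. A \emph{solution} of the core is a linear
hypergraph on $U$ in which every $u$ has degree $t(u)$ and every edge has weight
$c-1$. In the next section we construct, in polynomial time, a core with
polynomially bounded numbers $t(u)$ that meets two requirements.

\begin{description}
\item{\emph{Requirement 1:}} For every $u\in U$ we have $1\le w(u)\le c/2$, and
$D$ divides $t(u)$.

\item{\emph{Requirement 2:}} The core has a solution if and only if $\calI$ has
one.
\end{description}

We now turn such a core into an instance $\calJ$ that does not mention weights.
Let $\varepsilon$ and $n_0$ be the constants of (p2) for our $c$, and fix an integer
$L\ge\max(n_0,4c^2,c/\varepsilon)$. Add to $U$ a set $Z$ of new vertices, with
$w(z)=1$ and $t(z)=0$. We take $|Z|$ to be the least integer such that
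$|Z|\ge L|U|^2$ and the total weight $W$ of $U\cup Z$ is congruent to $c$ modulo
$D$. With $v$ ranging over $U\cup Z$, define
\[
 d_v=1+\frac{W-c+t(v)}{c-w(v)},\qquad
 s=\frac{1}{c-1}\sum_v w(v)t(v),\qquad
 m=\frac1c\Bigl(s+\sum_v w(v)d_v\Bigr).
\]
These numbers are integers. Indeed, $D$ is divisible by $c(c-a)$ whenever
$1\le a\le c/2$. Hence $d_v\equiv1$ and $s\equiv0$ modulo $c$, and so
$\sum_v w(v)d_v\equiv W\equiv0$ modulo $c$. The numbers are polynomially bounded,
they satisfy (\ref{eq:local}) and (\ref{eq:global}), and $d_v\ge2$ for all $v$. A
\emph{solution of $\calJ$} is a linear hypergraph on $U\cup Z$ with $m$ edges and
degrees $d_v$.

\begin{lemma}\label{lem:completion}
If the core meets Requirements 1 and 2, then $\calI$ has a solution if and only if
$\calJ$ has a solution. In every solution of $\calJ$, each edge has at most $c$
vertices.
\end{lemma}

\begin{myproof}
$(\Rightarrow)$ By Requirement 2 the core has a solution. It has $s$ edges,
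because its edges have total weight $(c-1)s$. We add edges of weight $c$ in three
stages, keeping the hypergraph linear, until all pairs are covered.

We use one observation throughout. If a vertex $v$ currently lies in $g$ edges,
then by (\ref{eq:local}) the other vertices that share no edge with $v$ have total
weight
\begin{equation}\label{eq:left}
 W-w(v)-\bigl((c-w(v))g-t(v)\bigr)=(c-w(v))(d_v-g).
\end{equation}

In the first stage we cover the pairs inside $U$. For each uncovered pair
$\{u,u'\}\subseteq U$, add an edge consisting of $u$, $u'$ and $c-w(u)-w(u')$
vertices of $Z$ that have not been used before. This number is nonnegative by
Requirement~1, and $Z$ is large enough.

In the second stage we cover the remaining pairs between $U$ and $Z$, treating the
vertices $u\in U$ one at a time. Let $Z_u$ be the set of vertices of $Z$ that share
no edge with $u$. By (\ref{eq:left}), $|Z_u|$ is a multiple of $c-w(u)$. Also
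$|Z_u|\ge|Z|-c|U|\ge c^2|U|$. Every edge constructed so far meets $U$, so by
linearity each $z\in Z$ lies in at most $|U|$ edges. Thus the graph of covered
pairs inside $Z_u$ has maximum degree less than $c|U|$. By (p1), we can partition
$Z_u$ into sets of size $c-w(u)$ that contain no covered pair. Each of these sets,
together with $u$, becomes a new edge.

In the third stage, let $G$ be the graph of uncovered pairs. All of them lie
inside $Z$, and $G$ has minimum degree at least $|Z|-c|U|\ge(1-\varepsilon)|Z|$ on
$Z$. Let $m'$ be the current number of edges, and let $g_v$ be the current degree
of $v$. By (\ref{eq:left}), $g_u=d_u$ for $u\in U$, and each $z\in Z$ has degree
$(c-1)(d_z-g_z)$ in $G$. Moreover,
\[
 \sum_{z\in Z}(d_z-g_z)=\sum_v w(v)d_v-\sum_v w(v)g_v=(cm-s)-(cm'-s)=c(m-m').
\]
So $G$ has $\binom c2(m-m')$ edges. By (p2) it splits into $m-m'$ copies of $K_c$,
whose vertex sets we add as edges. There are now $m$ edges and all pairs are
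covered. By (\ref{eq:left}), every $v$ has degree $d_v$.

$(\Leftarrow)$ Apply Lemma~\ref{lem:weights} to a solution of $\calJ$. Every edge
has weight at most $c$, and hence at most $c$ vertices. Each vertex $v$ lies in
exactly $t(v)$ edges of weight $c-1$. Since $t$ vanishes on $Z$, these edges lie
inside $U$ and form a solution of the core. By Requirement 2, $\calI$ has a
solution.
\end{myproof}

It remains to express $\calJ$ as an instance of each of our two problems.

For \BSP, take $m$ points and the list of all $d_v$, followed by
$\binom m2-\sum_v\binom{d_v}{2}$ entries equal to $2$. Given a solution of $\calJ$,
regard its edges as points, and let the edges through $v$ form a block. No two
points lie in two blocks, and the uncovered pairs supply exactly the required
blocks of size $2$. Conversely, given a linear space with these block sizes,
discard the blocks of the appended entries and exchange the roles of points and
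blocks. The result solves $\calJ$. If the number of appended entries would be
negative, then $\calJ$ has no solution, and we output a fixed no-instance.

For \LDP{k} with $k\ge c$, take the list of all $d_v$, followed by
$km-\sum_v d_v$ entries equal to $1$. This number is nonnegative by
(\ref{eq:global}). A solution of $\calJ$ has edges of size at most $c$, and the new
vertices of degree $1$ fill them up to size $k$. Conversely, a linear $k$-uniform
hypergraph with these degrees has exactly $m$ edges, and deleting the new vertices
from them gives a solution of $\calJ$.

Thus both parts of Theorem~\ref{thm:main} follow once we construct a core that
meets Requirements 1 and 2.


\section{Construction of the Core}\label{sec:core}

The difficulty is that $\calI$ prescribes three numbers at each vertex, while a
core prescribes only one. We therefore write each count $r_\gamma(v_i)$ in terms of
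two monotone sequences. One of them will be read off from the degree of $v_i$, and
the other will be enforced by Lemma~\ref{lem:ryser}.

\subsection{Vertices, Weights and Degrees}

Let $N_1=4n^2+2$ and $N_2=N_3=4n^2$. For $1\le i\le n$ and $\gamma\in\{1,2,3\}$,
put
\[
 x_i=n^2+ni+1,\qquad f_\gamma(i)=N_\gamma-x_i-r_\gamma(v_i),\qquad
 f(i)=f_1(i)+f_2(i)+f_3(i).
\]
Since $0\le r_\gamma(v_i)\le n-1$, each sequence $f_\gamma$ is decreasing, and all
the numbers $x_i$ and $f_\gamma(i)$ lie between $n^2$ and $3n^2$. Direct
calculation gives
\begin{equation}\label{eq:sums}
 f(i)=n(9n-3i-1),\qquad
 (n-1)+f(i)+x_i=N_1+N_2+N_3-2x_i=n(10n-2i).
\end{equation}

The core has eight \emph{main classes} of vertices.

\begin{itemize}
\item The class $V$ is the vertex set of $\calI$. We set $t(v_i)=(n-1)+f(i)+x_i$.

\item For each $\gamma$, the class $H_\gamma$ has $N_\gamma$ vertices. Exactly
$e_\gamma/D$ of them, called \emph{marked}, have $t=n-D$. The others have $t=n$.

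\item For each $\gamma$, the class $A_\gamma$ has vertices $\alpha_{\gamma,j}$ for
$1\le j\le f_\gamma(1)$. Let $\theta_{\gamma,j}$ be the largest $i$ with
$f_\gamma(i)\ge j$. We set $t(\alpha_{\gamma,j})=D\theta_{\gamma,j}$.

\item The class $P$ has vertices $p_{i,l}$ for $1\le i\le n$ and $1\le l\le D-1$.
We set $t(p_{i,l})=f(i)$. The only purpose of $P$ is to make the degrees in the
classes $A_\gamma$ divisible by $D$.
\end{itemize}

All vertices of a class have the same weight:
\[
\begin{array}{c|cccccccc}
 \text{class}  & V & A_3 & A_2 & A_1 & H_3 & H_2 & H_1 & P\\ \hline
 \text{weight} & 26 & 19 & 15 & 12 & 6 & 3 & 2 & 1
\end{array}
\]

We will allow ten \emph{types} of edges. A type $\tau$ is a multiset of main
classes. We write $\tau(C)$ for the multiplicity of class $C$ in $\tau$, and
$w(\tau)$ for the total weight of $\tau$. The table below also gives the intended
number $\nu(\tau)$ of edges of each type, where $\varphi_\gamma=\sum_i f_\gamma(i)$.
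\[
\begin{array}{c|l|c|c}
 \tau & \text{classes} & w(\tau)\ \text{for }\gamma=1,2,3 & \nu(\tau)\\ \hline
 E_\gamma & V,\,V,\,H_\gamma        & 54,\ 55,\ 58 & e_\gamma\\
 F_\gamma & V,\,A_\gamma,\,H_\gamma & 40,\ 44,\ 51 & \varphi_\gamma\\
 G_\gamma & A_\gamma,\,P            & 13,\ 16,\ 20 & (D-1)\varphi_\gamma\\
 X        & V,\,H_3,\,H_2,\,H_1     & 37           & \sum_i x_i
\end{array}
\]
An edge \emph{has type $\tau$} if it contains exactly $\tau(C)$ vertices of each
main class $C$. Summing the definition of $f_\gamma(i)$ over $i$ gives
\begin{equation}\label{eq:saturate}
 2\nu(E_\gamma)+\nu(F_\gamma)+\nu(X)=nN_\gamma .
\end{equation}
Every $\nu(\tau)$ is a multiple of $D$. For $E_\gamma$ this is part of
Lemma~\ref{lem:normal}, and for $X$ it holds because $x_i\equiv1$ and $n\equiv0$
modulo $D$. For $F_\gamma$ and $G_\gamma$ it then follows from
(\ref{eq:saturate}).

Two more kinds of vertices, all with $t=D$, complete the set $U$. For each type
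$\tau$ there are $\nu(\tau)/D$ \emph{$\tau$-selectors}, of weight $117-w(\tau)$.
There are also $\sum_\tau\nu(\tau)/D$ \emph{anchors}, of weight $118$. An edge of
type $\tau$ with one $\tau$-selector and one anchor has weight $235=c-1$.

All weights lie between $1$ and $118=c/2$. All numbers $t(u)$ are multiples of
$D$, by (\ref{eq:sums}) and because $D$ divides $n$. So Requirement~1 holds. The
core has $O(n^3)$ vertices and is computable in polynomial time. The next three
subsections verify Requirement~2.

\subsection{Every Edge Has One of the Ten Types}

The degrees were chosen so that, for every main class $C$,
\begin{equation}\label{eq:totals}
 \sum_{u\in C}t(u)=\sum_\tau \nu(\tau)\,\tau(C).
\end{equation}
For $V$ this follows from $2(e_1+e_2+e_3)=n(n-1)$. For $H_\gamma$ both sides equal
$nN_\gamma-e_\gamma$, by (\ref{eq:saturate}). For $A_\gamma$ both sides equal
$D\varphi_\gamma$, since $\sum_j\theta_{\gamma,j}=\varphi_\gamma$. For $P$ both
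sides equal $(D-1)(\varphi_1+\varphi_2+\varphi_3)$. Consequently
$\sum_u w(u)t(u)=235\sum_\tau\nu(\tau)$, and every solution of the core has
exactly $s=\sum_\tau\nu(\tau)$ edges.

\begin{lemma}\label{lem:types}
Every solution of the core consists of exactly $\nu(\tau)$ edges of each type
$\tau$.
\end{lemma}

\begin{myproof}
Two anchors weigh $236$, so an edge contains at most one. The degrees of the
anchors sum to $s$, so every edge contains exactly one anchor, and the rest of the
edge weighs $117$. Each selector weighs at least $117-58=59$, so an edge contains
at most one selector. The degrees of the selectors also sum to $s$, so every edge
contains exactly one. Hence, for each $\tau$, exactly $\nu(\tau)$ edges contain a
$\tau$-selector. In such an edge the vertices of the main classes weigh $w(\tau)$
in total.

The two tables show that each type is the greedy decomposition of its weight. That
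is, $\tau$ is obtained by going through the main classes from heaviest to lightest
and taking each class as many times as the remaining weight allows:
\[
\begin{array}{lll}
 54=26+26+2, & 55=26+26+3, & 58=26+26+6,\\
 40=26+12+2, & 44=26+15+3, & 51=26+19+6,\\
 13=12+1,    & 16=15+1,    & 20=19+1,\\
 37=26+6+3+2. & &
\end{array}
\]

We show by induction over the main classes $C$, in the same order, that for all
$\tau$ every edge with a $\tau$-selector contains exactly $\tau(C)$ vertices of
$C$. Suppose this holds for all classes heavier than $C$. By the greedy property,
the remaining weight leaves room for at most $\tau(C)$ vertices of $C$ in such an
edge. By (\ref{eq:totals}), these upper bounds add up to the total degree of $C$.
So all of them are attained.
\end{myproof}

\subsection{From a Solution of the Core to a Coloring}

Fix a solution of the core. By Lemma~\ref{lem:types}, it has $\binom n2$ edges of
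the types $E_1,E_2,E_3$. Each contains one pair of $V$, and by linearity these
pairs are distinct. So every pair of $V$ lies in exactly one such edge, and we give
the pair color $\gamma$ if that edge has type $E_\gamma$.

Let $\rho_\gamma(i)$, $y_\gamma(i)$ and $\xi(i)$ be the numbers of edges through
$v_i$ of types $E_\gamma$, $F_\gamma$ and $X$, respectively. We have just seen that
$\sum_\gamma\rho_\gamma(i)=n-1$. We must show that $\rho_\gamma(i)=r_\gamma(v_i)$.

By (\ref{eq:saturate}) and linearity, the edges cover $nN_\gamma$ distinct pairs
between $V$ and $H_\gamma$, which is all of them. Hence
\begin{equation}\label{eq:link}
 \rho_\gamma(i)+y_\gamma(i)+\xi(i)=N_\gamma \qquad\text{for all $i$ and $\gamma$.}
\end{equation}
Summing over $\gamma$, we see that the degree of $v_i$ is
$N_1+N_2+N_3-2\xi(i)$. Comparing this with (\ref{eq:sums}) gives $\xi(i)=x_i$.
Since the degree of $v_i$ is $(n-1)+f(i)+x_i$, it follows that
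\[
 y_1(i)+y_2(i)+y_3(i)=f(i).
\]

It remains to separate these three terms. Let $A=A_1\cup A_2\cup A_3$, and let
$\Gamma$ be the bipartite graph of covered pairs between $A$ and $V\cup P$. Only
edges of types $F_\gamma$ and $G_\gamma$ contain such pairs, and each contains
exactly one. So in $\Gamma$ the vertex $\alpha_{\gamma,j}$ has degree
$D\theta_{\gamma,j}$, and the vertices $v_i$ and $p_{i,l}$ have degree $f(i)$.

Let $\Gamma_0$ be the graph that joins $\alpha_{\gamma,j}$ to all $v_i$ and
$p_{i,l}$ with $i\le\theta_{\gamma,j}$. Since $f_\gamma$ is decreasing, this
condition is equivalent to $j\le f_\gamma(i)$. Thus $\Gamma_0$ has the same degrees
as $\Gamma$, and in $\Gamma_0$ the neighborhoods of the vertices of $A$ are nested.
By Lemma~\ref{lem:ryser}, $\Gamma=\Gamma_0$. In particular $v_i$ has $f_\gamma(i)$
neighbors in $A_\gamma$, that is, $y_\gamma(i)=f_\gamma(i)$. Now (\ref{eq:link})
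yields
\[
 \rho_\gamma(i)=N_\gamma-x_i-f_\gamma(i)=r_\gamma(v_i),
\]
so our coloring solves $\calI$.

\subsection{From a Coloring to a Solution of the Core}

Fix a solution of $\calI$. We first build the edges on the main classes, and then
attach selectors and anchors.

\paragraph{Types $E_\gamma$.}
Each pair of color $\gamma$ meets fewer than $2n$ others, and $e_\gamma/D\ge4n$.
Apply (p1) to the graph in which two pairs of color $\gamma$ are adjacent if they
meet. It partitions these pairs into $e_\gamma/D$ groups, each consisting of $D$
disjoint pairs. Assign a different marked vertex of $H_\gamma$ to each group, and
add it to every pair of the group.

\paragraph{Types $F_\gamma$ and $X$.}
We treat $v_1,\dots,v_n$ in turn, keeping the hypergraph linear. Every edge built
so far meets $V$, so each vertex outside $V$ lies in at most $n$ edges. It
therefore shares an edge with at most $n$ vertices of any one class $A_\gamma$ or
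$H_\gamma$.

When we reach $v_i$, exactly $N_\gamma-r_\gamma(v_i)=f_\gamma(i)+x_i$ vertices of
$H_\gamma$ share no edge with it. Split them arbitrarily into a set $R_\gamma$ of
size $f_\gamma(i)$ and a set $Q_\gamma$ of size $x_i$. All these sizes are at least
$n^2\ge4n$.

By (p3), we can match $R_\gamma$ with $\{\alpha_{\gamma,j}:j\le f_\gamma(i)\}$
using only uncovered pairs. Adding $v_i$ to the matched pairs gives $f_\gamma(i)$
edges of type $F_\gamma$. In the same way we match $Q_1$ with $Q_2$. We then match
the resulting pairs with $Q_3$ so that no triple contains a covered pair. This
excludes at most $2n$ partners for each pair and for each vertex of $Q_3$, so (p3)
applies again. Adding $v_i$ to the triples gives $x_i$ edges of type $X$.

\paragraph{Types $G_\gamma$.}
We take the edges $\{p_{i,l},\alpha_{\gamma,j}\}$ for all $i$, all $l$ and all
$j\le f_\gamma(i)$.

\medskip
The hypergraph built so far is linear and has $\nu(\tau)$ edges of each type
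$\tau$. The vertices of $V$ and $P$ have the required degrees. The vertex
$\alpha_{\gamma,j}$ lies in $\theta_{\gamma,j}$ edges of type $F_\gamma$ and in
$(D-1)\theta_{\gamma,j}$ edges of type $G_\gamma$, as required. Each vertex of
$H_\gamma$ shares an edge with every vertex of $V$. Its degree is therefore $n$ if
it is unmarked, and $D+(n-2D)=n-D$ if it is marked.

\paragraph{Selectors and anchors.}
For each type $\tau$, partition the edges of type $\tau$ into $\nu(\tau)/D$ groups
of $D$ pairwise disjoint edges. Assign a different $\tau$-selector to each group,
and add it to every edge of the group. Then partition the enlarged edges in the
same way once more, and add a different anchor to each new group. Both steps
preserve linearity and give the added vertices degree $D$.

By (p1), both partitions exist provided that each edge of type $\tau$, including
its selector, meets fewer than $\nu(\tau)/D$ other edges of that type. An edge of
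type $E_\gamma$ meets fewer than $2n+2D\le4n\le e_\gamma/D$ of them. An edge of any
other type has at most five vertices, each lying in at most $3n^2$ edges of that
type. So it meets fewer than $15n^2$ of them, while $\nu(\tau)/D\ge n^3/D\ge64n^2$.

Every edge now has weight $c-1$ and every vertex $u$ has degree $t(u)$, so we have
a solution of the core. This establishes Requirement~2, and with it
Theorem~\ref{thm:main}.


\small
\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Blocking partial designs and block-compatible sequences.
Manuscript, 2024.

\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo, and D.~Osthus. Edge-decompositions of
graphs with high minimum degree. \emph{Advances in Mathematics}, 288:337--385,
2016.

\bibitem{BBD} N.~S. Bhave, B.~Y. Bam, and C.~M. Deshpande. A characterization of
degree sequences of linear hypergraphs. \emph{Journal of the Indian Mathematical
Society}, 76, 2009.

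\bibitem{BM} R.~Brown and I.~Mikl\'os. Fixed-parameter tractability of
$t$-uniform hypergraphicality. arXiv:2606.08523, 2026.

\bibitem{CDGLT} M.~Chrobak, C.~D\"urr, F.~Gu\'{\i}\~nez, A.~Lozano, and
N.~K. Thang. Tile-packing tomography is NP-hard. arXiv:0911.2567, 2009.

\bibitem{Colbourn} C.~J. Colbourn. Embedding partial Steiner triple systems is
NP-complete. \emph{Journal of Combinatorial Theory, Series A}, 35:100--105, 1983.

\bibitem{CKS} C.~J. Colbourn, W.~L. Kocay, and D.~R. Stinson. Some NP-complete
problems for hypergraph degree sequences. \emph{Discrete Applied Mathematics},
14:239--254, 1986.

\bibitem{DLMO} A.~Deza, A.~Levin, S.~M. Meesum, and S.~Onn. Optimization over
degree sequences. \emph{SIAM Journal on Discrete Mathematics}, 32:2067--2079,
2018.

\bibitem{DGM} C.~D\"urr, F.~Gu\'{\i}\~nez, and M.~Matamala. Reconstructing
3-colored grids from horizontal and vertical projections is NP-hard: a solution to
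the 2-atom problem in discrete tomography. \emph{SIAM Journal on Discrete
Mathematics}, 26:330--352, 2012.

\bibitem{Erdos} P.~Erd\H{o}s. On the combinatorial problems which I would most like
to see solved. \emph{Combinatorica}, 1:25--42, 1981.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai. Graphs with prescribed degrees of vertices
(in Hungarian). \emph{Matematikai Lapok}, 11:264--274, 1960.

\bibitem{Gale} D.~Gale. A theorem on flows in networks. \emph{Pacific Journal of
Mathematics}, 7:1073--1082, 1957.

\bibitem{Gustavsson} T.~Gustavsson. \emph{Decompositions of large graphs and
digraphs with high minimum degree}. PhD thesis, University of Stockholm, 1991.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi. Proof of a conjecture of P.~Erd\H{o}s. In
\emph{Combinatorial Theory and its Applications II}, pages 601--623.
North-Holland, 1970.

\bibitem{Holyer} I.~Holyer. The NP-completeness of some edge-partition problems.
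\emph{SIAM Journal on Computing}, 10:713--717, 1981.

\bibitem{KKKL} M.~S. Keranen, W.~Kocay, D.~L. Kreher, and P.~C. Li. Degree sequence
conditions for partial Steiner triple systems. \emph{Bulletin of the Institute of
Combinatorics and its Applications}, 57:71--73, 2009.

\bibitem{Ryser} H.~J. Ryser. Combinatorial properties of matrices of zeros and
ones. \emph{Canadian Journal of Mathematics}, 9:371--377, 1957.

\bibitem{Stinson} D.~R. Stinson. Applications and generalizations of the variance
method in combinatorial designs. \emph{Utilitas Mathematica}, 22:323--333, 1982.

\bibitem{Wilson} R.~M. Wilson. An existence theory for pairwise balanced designs,
III. \emph{Journal of Combinatorial Theory, Series A}, 18:71--79, 1975.

\end{thebibliography}

\end{document}
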